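# A short proof of asymptotic normality for backfitting in additive quantile models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lee, Mammen and Park on the asymptotic normality of ordinary and smooth backfitting quantile estimators. One argument covers both estimators. It uses the sign of a monotone score, Bernstein's inequality on a single net, and a linear recursion with nonrandom coefficients. The calculation also shows that the published bias lacks a term, caused by the slope of the error density at zero. We prove the theorem under its original assumptions with this term included, and show by an example that the term cannot be omitted.

## 1. Introduction

An additive structure allows a regression function of many variables to be estimated at a one-dimensional rate. Two standard fitting methods are the ordinary backfitting (BF) of Buja, Hastie and Tibshirani (1989) and the smooth backfitting (SBF) of Mammen, Linton and Nielsen (1999). For conditional means both are linear in the responses. For conditional quantiles each update solves a nonsmooth minimization problem whose input depends on the whole sample.

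Quantile backfitting was discussed by Fan and Gijbels (1996), and Horowitz and Lee (2005) analyzed a two-stage alternative. The limit distributions of the two backfitting quantile estimators are the subject of Theorem 2.2 of Lee, Mammen and Park (2010), as amended in their 2012 correction. We refer to these two papers as LMP. The same authors treated varying coefficient models in 2014.

The proof in LMP, the only one we know, has two parts. A chaining argument links each quantile update to an update in an auxiliary mean regression model. Backfitting in that model is then analyzed by a second empirical process argument and the operator theory of Mammen, Linton and Nielsen (1999). Separate rates are tracked in the interior and at the boundary.

Our proof needs neither chaining nor the auxiliary model. We locate each update by the sign of its score. The fluctuation of the score splits into a part that depends on the input but has very small variance, and a part that does not depend on the input. A union bound suffices for each. We subtract the boundary bias at the outset, so that one error bound holds on the whole interval. What remains is a linear recursion, whose convergence follows from Pythagoras' theorem. Bernstein's inequality and the central limit theorem are the only probabilistic tools.

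One change in the statement is unavoidable: **the bias formula of LMP, even as corrected in 2012, is false in general.** Within a window of width $h$ the quantile function moves by order $h$. The quadratic term of the error distribution function therefore contributes at order $h^2$, the order of the bias. This effect is known for a single covariate; see Jones and Hall (1990). We include it, and recover the published statement whenever it is negligible. The rate and the variance are unchanged.

Several ideas are borrowed. From LMP we take the representation of SBF through perturbed covariates and the fact that a quantile moves no more than the observations do. We also take their device of balancing error growth against geometric convergence over $O(\log n)$ cycles. The combination of monotonicity, a grid and Bernstein's inequality goes back to Bahadur (1966). The boundary term is that of Mammen, Linton and Nielsen (1999). Lemma 4.2 combines a variance inequality of Stone (1985) with a standard estimate for Gauss–Seidel methods; see Xu (1992). All of these steps are proved below.

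Section 2 states the results, Section 3 compares the bias with the published one, and Section 4 contains the proofs.

## 2. Main results

We observe independent copies $(X^i,Y^i)$, $1\le i\le n$, of $(X,Y)$, where $d\ge2$ and

$$Y=m_0+m_1(X_1)+\cdots+m_d(X_d)+\varepsilon .$$

Given $X=\mathbf x$, the error has density $f(\cdot|\mathbf x)$ and distribution function $F(\cdot|\mathbf x)$, with $F(0|\mathbf x)=\alpha\in(0,1)$. The components satisfy $\int m_jw_j=0$, for weights scaled so that $\int w_j=1$. They are twice continuously differentiable, as is implicit in LMP.

For a tuple $g=(g_1,\dots,g_d)$ of bounded measurable functions of one variable, write

$$g_+(\mathbf x)=\sum_k g_k(x_k),\qquad g_{-j}(\mathbf x)=\sum_{k\ne j}g_k(x_k),\qquad \mathcal C_jg_j=g_j-\int g_jw_j .$$

Let $\mathcal Cg$ be the tuple of the $\mathcal C_jg_j$. The norms $\|g\|_1$ and $\|g\|_\infty$ are the sums of the $L_1$ norms and of the supremum norms of the components. Put $p(\mathbf x)=f(0|\mathbf x)f_X(\mathbf x)$, where $f_X$ is the density of $X$. Denote the one- and two-dimensional marginals of $p$ by $p_j$ and $p_{jk}$, and set

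$$\pi_j\chi(x_j)=p_j(x_j)^{-1}\int\chi(\mathbf x)p(\mathbf x)\,d\mathbf x_{-j}.$$

Let $K_j$ be a kernel with bandwidth $h_j$. For BF put $U=X$. For SBF let $U$ have, given $(X,\varepsilon)$, independent coordinates with densities $K_k(\cdot,X_k)$. Write $E_U$ for expectation over $U$ alone, and let $\tau_\alpha(u)=u\{\alpha-1(u<0)\}$. Given current estimates $\mu_k$, $k\ne j$, both algorithms compute

$$\hat\theta_j(x)\in\mathop{\arg\min}_{\theta\in\Theta}\ \sum_{i=1}^nK_j(x,X^i_j)\,E_U\,\tau_\alpha\big(Y^i-\hat m_0-\theta-\mu_{-j}(U^i)\big)\tag{2.1}$$

and replace $\mu_j$ by $\mathcal C_j\hat\theta_j$. Any measurable choice of minimizer is allowed. A cycle updates $j=1,\dots,d$ in turn, and $\hat m^{[L]}$ is the result of $L$ cycles.

The compact set $\Theta$ contains the ranges of the $m_j$ in its interior, and hence their $2c_\Theta$-neighborhoods for some $c_\Theta>0$. LMP do not specify $\hat m_0$. We allow any values that stay within $c_\Theta$ of $m_0$ with probability tending to one, for instance a fixed consistent estimator.

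We list the assumptions with the labels of LMP, omitting the parts we do not use. Throughout, $h=n^{-1/5}$, and $C$ is a constant that may change from line to line.

- **(A1)** The support of $X$ is a product of compact intervals $I_j$, on which $f_X$ is continuous and positive.
- **(A2)** $0\le K_j(x,u)\le Ch_j^{-1}1(|x-u|\le C_Sh_j)$. The $w_j$ are bounded and nonnegative.
- **(A3)** $f(0|\cdot)$ is bounded above and away from zero. For $e$ near zero, $|f(e|\mathbf x)-f(0|\mathbf x)|\le C|e|$ uniformly in $\mathbf x$.
- **(A4)** $h_j\asymp h$.
- **(A8)** On $I_j^2$ we have $|\partial_x^2K_j(x,u)|\le Ch_j^{-3}$, $\int_{I_j}K_j(x,u)\,du\ge c_K>0$ and $\int_{I_j}K_j(x,u)\,dx=1$. If $x$ and $u$ are at least $C_S'h_j$ from the endpoints, then $K_j(x,u)=h_j^{-1}K((x-u)/h_j)$, where $\int K=1$ and $\int vK(v)\,dv=0$.
- **(A9)** For $j\ne k$, $p_j$ and $p_{jk}$ have bounded second derivatives in $x_j$. Both $p_{jk}$ and $\partial p_{jk}/\partial x_j$ are continuous in $x_k$.

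Let $I_j^\circ$ consist of the points of $I_j$ at least $(C_S+C_S')h_j$ from the endpoints. Then $K_j$ equals the convolution kernel whenever one of its arguments lies in $I_j^\circ$. The boundary bias

$$a_j(x)=m_j'(x)\,\frac{\int(u-x)K_j(x,u)\,du}{\int K_j(x,u)\,du}$$

is $O(h)$ and vanishes on $I_j^\circ$, so $\|\mathcal Ca\|_1=O(h^2)$. We expand around $\bar m=m+\mathcal Ca$. Define

$$\begin{aligned}
p_{n,j}(x)&=E[K_j(x,X_j)f(0|X)],\\
\pi_{n,j}\chi(x)&=p_{n,j}(x)^{-1}E[K_j(x,X_j)f(0|X)\chi(U)],\\
W_j(x)&=\{np_{n,j}(x)\}^{-1}\textstyle\sum_iK_j(x,X_j^i)\{\alpha-1(\varepsilon^i\le0)\},\\
\bar D_j(x)&=\bar m_j(x)+\bar m_{-j}(U)-m_+(X),\\
r_j(x)&=p_{n,j}(x)^{-1}E[K_j(x,X_j)\{\alpha-F(\bar D_j(x)|X)\}].
\end{aligned}$$

The first result says that an update with input near $\bar m+g$ is close to

$$\Lambda_jg=\bar m_j+W_j+r_j-\pi_{n,j}g_{-j}.$$

Fix $0<\nu\le1/6$ and put $\eta=h^{2+\nu}$. For a nonrandom tuple $\omega$ with $\|\omega\|_\infty=O(h)$ and $\|\omega\|_1=O(h^2)$, let

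$$\mathcal G(\omega)=\big\{\omega+v:\ \|v\|_\infty\le h,\ \ \|v\|_1\le h^{2-\nu},\ \ \max_k\operatorname{Lip}(v_k)\le h^{5\nu}\big\},$$

where Lip denotes the Lipschitz constant.

**Proposition 2.1.** *Assume (A1)–(A4), (A8) and (A9). In (2.1) take $\hat m_0=m_0$ and minimize over $\mathbb R$. With probability tending to one, simultaneously for all $j$, $x\in I_j$, $g\in\mathcal G(\omega)$ and all inputs $\mu$, minimizers exist and each satisfies*

$$|\hat\theta_j(x)-\Lambda_jg(x)|\le\sum_{k\ne j}\|\mu_k-\bar m_k-g_k\|_\infty+2d\eta .$$

To iterate the proposition we need conditions on the starting values $\hat m_k^{[0]}$, $2\le k\le d$. They involve constants $0<\rho\le1$, $\xi\ge0$ and $\Delta,\Delta_2>0$.

- **(A5)** $\hat m_k^{[0]}-m_k=O_P(n^{-2/5+\Delta})$, uniformly over points at least $C_Sh_k$ from the endpoints of $I_k$.
- **(A6)** There are random functions $\tilde m_k$ with $\|\hat m_k^{[0]}-\tilde m_k\|_\infty=O_P(n^{-2/5-\Delta_2})$ and $|\tilde m_k'(x)-\tilde m_k'(u)|\le Cn^\xi|x-u|^\rho$.

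In the notation of LMP, $\Delta=\frac25-\frac45\frac{1+\rho}{2+3\rho}-\Delta_1$.

To describe the bias, put $\sigma_K^2=\int v^2K(v)\,dv$ and

$$\begin{aligned}
\gamma_{jj}&=h_j^2\sigma_K^2\big(\tfrac12m_j''+m_j'p_j'/p_j\big),\\
\gamma_{jk}(x)&=\frac{h_k^2\sigma_K^2}{p_j(x)}\int\big\{\tfrac12m_k''(u)p_{jk}(x,u)+m_k'(u)\,\partial_up_{jk}(x,u)\big\}\,du,\qquad k\ne j.
\end{aligned}$$

Let $S_j=\{j\}$ for BF and $S_j=\{1,\dots,d\}$ for SBF. With $G(e|\mathbf x)=F(e|\mathbf x)-\alpha-f(0|\mathbf x)e$ and $D_j(x)=m_j(x)+m_{-j}(U)-m_+(X)$, define

$$R_j=\sum_{k\in S_j}(\pi_ja_k+\gamma_{jk}),\qquad q_j(x)=\frac{E[K_j(x,X_j)G(D_j(x)|X)]}{p_{n,j}(x)} .$$

Lemma 4.2 shows that, for every bounded tuple $y$, the system

$$b_j=\mathcal C_j(y_j-\pi_jb_{-j}),\qquad1\le j\le d,\tag{2.2}$$

has a unique bounded solution $b=By$. It also provides a convergence factor $\lambda\in(0,1)$ that depends only on $p$ and the weights. The bias is $\beta=BR-Bq$.

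**Theorem 2.2.** *Assume (A1)–(A6), (A8) and (A9), with $\nu=(\rho-5\xi)/6>0$ and $\Delta<\nu/5$. Let $L=\lfloor C_{\rm iter}\log n\rfloor$, where*

$$\frac{\Delta}{\log(1/\lambda)}<C_{\rm iter}<\frac{\min(\Delta_2,\nu/5)}{d\log3}.\tag{2.3}$$

*Then, for both BF and SBF,*

$$\sup_{x\in I_j^\circ}\big|\hat m_j^{[L]}(x)-m_j(x)-\beta_j(x)-W_j(x)\big|=o_P(n^{-2/5}).\tag{2.4}$$

*In particular, at every interior point $x$ of $I_j$,*

$$\sqrt{nh_j}\,\big\{\hat m_j^{[L]}(x)-m_j(x)-\beta_j(x)\big\}\ \xrightarrow{\ d\ }\ N\Big(0,\ \frac{\alpha(1-\alpha)f_{X_j}(x)}{p_j(x)^2}\int K^2\Big).$$

*If $d=2$, the upper bound in (2.3) is not needed.*

LMP ask for sufficiently small exponents and a suitable $C_{\rm iter}$. Their proof first takes $C_{\rm iter}$ small, depending on $\Delta_2$, and then $\Delta$ small, depending on $C_{\rm iter}$. Condition (2.3) makes this choice explicit. For any $\xi<\rho/5$ and $\Delta_2>0$, it can be met once $\Delta$ is small enough. We do not need their boundary rate for the starting values, or their condition that $w_j$ vanish at the endpoints.

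## 3. Comparison with the published bias

We first check that the bias of LMP is $BR$. Substitution in (2.2) shows that

$$By=\mathcal Cg\quad\text{whenever each }y_j-\pi_jg_+\text{ is constant}.\tag{3.1}$$

LMP write $\gamma_{jk}$ as $\pi_j$ applied to $h_k^2\sigma_K^2(m_k''/2+m_k'\,\partial_kp/p)$. Their 2012 bias is $\mathcal C\beta^*$, with $\beta^*$ defined as follows.

For BF, $\beta^*$ solves $\pi_j\beta_+^*=a_j+\gamma_{jj}$ for all $j$, so $\mathcal C\beta^*=BR$ by (3.1). That system can have a solution only if $\int(a_j+\gamma_{jj})p_j$ does not depend on $j$. In general it must be read up to constants, as in (2.2).

For SBF, $\beta^*$ comes from a least squares problem with normal equations $\pi_j\beta_+^*=\sum_k\gamma_{jk}$. Hence $BR=\mathcal C\beta^*+\mathcal Ca$. LMP assume that $w_j$ vanishes at least linearly at the endpoints, and then $\mathcal C_ja_j=O(h^3)$ on $I_j^\circ$.

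Thus, in the setting of Theorem 2.2, the published conclusion holds at $x$ if and only if $(Bq)_j(x)=o(h^2)$. Assumption (A3) gives only $q_j=O(h^2)$. The term is lost near the end of Section 5.1 of LMP, where a difference of indicators is linearized with a claimed error $O_P(n^{-2/5-\delta})$.

To evaluate it, suppose that $f(e|\mathbf x)=f(0|\mathbf x)\{1+\ell(\mathbf x)e+o(e)\}$ uniformly in $\mathbf x$, with $\ell p$ continuous. Then $G(e|\mathbf x)=\frac12f(0|\mathbf x)\ell(\mathbf x)e^2+o(e^2)$. On the support of $K_j(x,X_j)$,

$$D_j(x)=m_j'(X_j)(x-X_j)+\sum_{k\ne j}m_k'(X_k)(U_k-X_k)+O(h^2).$$

For BF the sum vanishes. For SBF, given $X$ with $X_k\in I_k^\circ$ for all $k\ne j$, these $U_k-X_k$ are independent with mean zero and variances $h_k^2\sigma_K^2$. The other values of $X$ contribute $O(h^3)$ to $q_j$. Therefore, uniformly on $I_j^\circ$,

$$q_j=\tfrac12\sigma_K^2\sum_{k\in S_j}h_k^2\,\pi_j\big(\ell\,(m_k')^2\big)+o(h^2).\tag{3.2}$$

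By Lemma 4.2(b), using (3.2) in $Bq$ costs $o(h^2)$ on $I_j^\circ$. In particular, the published formula is valid when $\ell\equiv0$, as in median regression with smooth symmetric errors.

**Example.** Let $d=2$, let $X$ be uniform on $[0,1]^2$, and let $\varepsilon+\Phi^{-1}(\alpha)$ be standard normal and independent of $X$. For $j=1,2$ take $h_j=h$ and

$$w_j(x)=6x(1-x),\qquad m_j(x)=x^2-\tfrac3{10},\qquad K_j(x,u)=\frac{K((x-u)/h)}{\int_0^1K((v-u)/h)\,dv},$$

where $K(v)=\frac{35}{32}(1-v^2)_+^3$. Start at the true functions. All assumptions of LMP hold, and their BF system is solvable by symmetry. Since $\Delta$ can be arbitrarily small, Theorem 2.2 applies for every $C_{\rm iter}>0$.

Here $p$ is constant, so $B=\mathcal C$, and $\ell=-\Phi^{-1}(\alpha)$. By (3.2), for either estimator, the statistic centered with the published bias has a normal limit with mean

$$2\sigma_K^2\,\Phi^{-1}(\alpha)\big(x^2-\tfrac3{10}\big).$$

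This is not zero when $\alpha\ne1/2$ and $x^2\ne3/10$.

## 4. Proofs

### 4.1. Preliminaries

All bounds are uniform in $x$ unless stated otherwise. By (A2), (A8) and Taylor's formula, both $K_j$ and $h\,\partial_xK_j$ are bounded by $Ch^{-1}1(|x-u|\le Ch)$, and both are Lipschitz in $x$ with constant $Ch^{-2}$. Thus $p_{n,j}\asymp1$ and $|p_{n,j}'|\le C/h$. For $k\ne j$ the pair $(X_j,U_k)$ has a bounded density, so

$$E[K_j(x,X_j)|g_k(U_k)|]+\|\pi_jg_k\|_\infty+\|\pi_{n,j}g_k\|_\infty+h\operatorname{Lip}(\pi_{n,j}g_k)\le C\|g_k\|_1.\tag{4.1}$$

By (A9), $p_j$ and $p_{jk}$ are continuously differentiable. Hence

$$\pi_{n,j}g_k(x)=\int g_k(u)\Big\{\kappa(u)\frac{p_{jk}(x,u)}{p_j(x)}+O(h)\Big\}\,du,$$

with $\kappa=1$ for BF and $\kappa(u)=\int K_k(u,y)\,dy$ for SBF. Since $\kappa$ is bounded and equals one on $I_k^\circ$,

$$\|(\pi_{n,j}-\pi_j)g_k\|_\infty\le Ch\|g_k\|_\infty .\tag{4.2}$$

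For BF the right side can be replaced by $Ch\|g_k\|_1$. Also, $G(0|\mathbf x)=0$, and (A3) gives

$$|G(e|\mathbf x)-G(e'|\mathbf x)|\le Ch|e-e'|\qquad\text{for }e,e'=O(h).\tag{4.3}$$

Write $P$ for expectation over $(X,\varepsilon)$ and $P_n$ for the sample average. If $|\phi|\le M$ and $P\phi^2\le V$, Bernstein's inequality bounds the probability of $|(P_n-P)\phi|>y$ by $2\exp\{-ny^2/(2V+2My)\}$. For a nonrandom family of at most $e^H$ such functions, with $H\ge1$, the union bound gives

$$\max_\phi|(P_n-P)\phi|=O_P\big(\sqrt{VH/n}+MH/n\big).\tag{4.4}$$

Apply this to $K_j(x,X_j)\{\alpha-1(\varepsilon\le0)\}$ and to $h$ times its derivative in $x$, with $x$ on a grid of mesh $1/n$. Here $M,V=O(1/h)$ and $H=O(\log n)$, and discretization costs $O(h^3)$. We obtain

$$\|W_j\|_\infty+h\operatorname{Lip}(W_j)=O_P(h^2\sqrt{\log n}).\tag{4.5}$$

For nonrandom $\chi$, the integral $\int W_k\chi$ is an average of independent centered variables bounded by $C\|\chi\|_\infty$. Apply (4.4) with $\chi=w_k$, and with $\chi=p_{jk}(x,\cdot)/p_j(x)$ for $x$ on the same grid. Together with (4.2) and (4.5), this gives

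$$\Big|\int W_jw_j\Big|+\|\pi_{n,j}W_{-j}\|_\infty=O_P(h^{5/2}\sqrt{\log n})=o_P(\eta).\tag{4.6}$$

**Lemma 4.1.** *Let $c=\sum_k\int a_kw_k$. Then $c$, $r_j$, $q_j$ and $R_j-\pi_ja_+$ are $O(h^2)$ on $I_j$, and*

$$r_j=R_j-q_j-\pi_ja_++c+o(h^2)\quad\text{on }I_j^\circ .$$

*Proof.* The bounds on $c$, $q_j$ and $R_j-\pi_ja_+$ follow from $\|a\|_1=O(h^2)$, (4.1) and (4.3). With $U_j$ replaced by $x$, we have

$$-\bar D_j(x)=c+\sum_k\{m_k(X_k)-m_k(U_k)-a_k(U_k)\}.$$

Accordingly $r_j=c+\sum_kr_{jk}-\bar q_j$. Here $r_{jk}$ is the expectation of the $k$th summand with weight $K_j(x,X_j)f(0|X)/p_{n,j}(x)$, and $\bar q_j$ is $q_j$ with $\bar D_j$ in place of $D_j$. By (4.3) and (4.1), $\bar q_j=O(h^2)$, and on $I_j^\circ$

$$|\bar q_j-q_j|\le Ch\big(|\mathcal C_ja_j|+\|\mathcal Ca\|_1\big)=O(h^3).$$

The definition of $a_k$ gives $\int K_k(u,y)\{m_k'(u)(y-u)-a_k(u)\}\,dy=0$. So, for continuously differentiable $\chi$, Taylor's formula shows that

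$$\int K_k(u,y)\{m_k(y)-m_k(u)-a_k(u)\}\chi(y)\,dy$$

is $O(h^2)$ on $I_k$ and equals $h_k^2\sigma_K^2(\frac12m_k''\chi+m_k'\chi')(u)+o(h^2)$ on $I_k^\circ$.

Taking $k=j$ and $\chi=p_j$ gives $r_{jj}=O(h^2)$, and $r_{jj}=\gamma_{jj}+o(h^2)$ on $I_j^\circ$. For SBF and $k\ne j$, take $\chi=p_{jk}(v,\cdot)$; the expansion is uniform in $v$. Integrating over $u$, and then against $K_j(x,v)\,dv/p_{n,j}(x)$, gives $r_{jk}=\gamma_{jk}+o(h^2)$. For BF and $k\ne j$, we have $r_{jk}=-\pi_{n,j}a_k=-\pi_ja_k+O(h^3)$. Summing over $k$ proves the lemma. ∎

### 4.2. Proof of Proposition 2.1

Fix $j$. With input $\bar m+g$, the criterion in (2.1) is convex in $\theta$. Its right derivative is $nP_n\phi_{x,\theta,g}$, where

$$\phi_{x,\theta,g}=K_j(x,X_j)\big[E_U1\{Y-m_0\le\theta+(\bar m+g)_{-j}(U)\}-\alpha\big].$$

This score is nondecreasing in $\theta$ and in $g$. With $z=\theta-\bar m_j(x)$, the event in the indicator is $\varepsilon\le\bar D_j(x)+z+g_{-j}(U)$. For $g\in\mathcal G(\omega)$ and $z=O(h)$, all three terms on the right are $O(h)$ on the support of the kernel. So (4.3) and (4.1) give

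$$P\phi_{x,\theta,g}=p_{n,j}(x)\{z-r_j(x)+\pi_{n,j}g_{-j}(x)\}+O(h|z|+h^{3-\nu}).\tag{4.7}$$

*The net.* For $g=\omega+v\in\mathcal G(\omega)$, record the integers $\lfloor3v_k/\eta\rfloor$ on grids of mesh $\eta/(3h^{5\nu})$. Two tuples with the same record differ by at most $\eta$ in each component. Choosing one tuple for each record gives a set $\mathcal G_0\subset\mathcal G(\omega)$ with

$$\log|\mathcal G_0|\le Ch^{4\nu-2}\log n .$$

*The fluctuation.* Consider $g\in\mathcal G_0$, $x\in I_j$ and $\theta\in\eta\mathbb Z$ with $|z|\le h$. Put $\phi_x^0=K_j(x,X_j)\{1(\varepsilon\le0)-\alpha\}$ and split

$$\phi_{x,\theta,g}-\phi_x^0=(\phi_{x,\theta,g}-\phi_{x,\theta,0})+(\phi_{x,\theta,0}-\phi_x^0).$$

For fixed $\theta$, these functions depend on $x$ only through the kernel. Moving $x$ to a grid of mesh $1/n$ therefore costs $O(h^3)$, and it leaves $z=O(h)$. Both differences are bounded by $M=C/h$, so their second moments are at most $M$ times their first absolute moments.

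By (A3) and (4.1), the first difference has first absolute moment at most $C\|g\|_1\le Ch^{2-\nu}$. We use (4.4) with $V=Ch^{1-\nu}$, $H=Ch^{4\nu-2}\log n$ and $1/n=h^5$. Its maximal fluctuation is

$$O_P\big(h^{2+3\nu/2}\sqrt{\log n}+h^{2+4\nu}\log n\big)=o_P(\eta).$$

The second difference has first absolute moment $O(h)$ and does not involve $g$. With $V=C$ and $H=C\log n$, its maximal fluctuation is $O_P(h^{5/2}\sqrt{\log n})=o_P(\eta)$.

Now $P\phi_x^0=0$ and $P_n\phi_x^0=-p_{n,j}(x)W_j(x)$. Adding (4.7), we get, uniformly over the triples considered,

$$P_n\phi_{x,\theta,g}=p_{n,j}(x)\{\theta-\Lambda_jg(x)\}+O(h|z|)+o_P(\eta).\tag{4.8}$$

*The sign change.* For $g'\in\mathcal G_0$ choose $\theta^\pm\in\eta\mathbb Z$ with $\eta\le\pm\{\theta^\pm-\Lambda_jg'(x)\}\le2\eta$. At these points $z=O_P(h^{2-\nu})$ uniformly, by (4.1), (4.5) and Lemma 4.1. Hence (4.8) shows that, with probability tending to one,

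$$P_n\phi_{x,\theta^-,g'}<0<P_n\phi_{x,\theta^+,g'}\qquad\text{for all }x\in I_j,\ g'\in\mathcal G_0 .$$

Let $\mu$ be any input, and put $\zeta=\sum_{k\ne j}\|\mu_k-\bar m_k-g_k'\|_\infty$. By monotonicity, the right derivative of the criterion with input $\mu$ is negative at $\theta^--\zeta$ and positive at $\theta^++\zeta$. So minimizers exist, and all lie within $\zeta+2\eta$ of $\Lambda_jg'(x)$.

Given $g\in\mathcal G(\omega)$, take $g'$ with the same record. Replacing $g'$ by $g$ changes each of $\zeta$ and $\Lambda_jg'(x)$ by at most $(d-1)\eta$. ∎

### 4.3. Proof of Theorem 2.2

Let $A_j$ act on a tuple $s$ by replacing $s_j$ with $-\mathcal C_j\pi_js_{-j}$, and put $T=A_d\cdots A_1$. Define $A_{n,j}$ and $T_n$ in the same way from $\pi_{n,j}$. By (4.1), each step is bounded in $L_1$, and

$$\|Ts\|_\infty+\|T_ns\|_\infty\le C\|s\|_1.\tag{4.9}$$

**Lemma 4.2.** *(a) There is $\lambda\in(0,1)$, depending only on $p$ and the weights, such that $\|T_n^ls\|_\infty\le C\lambda^l\|s\|_1$ for all $l\ge1$ and all large $n$.*

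*(b) The system (2.2) has a unique bounded solution $By$, and $\|By-y\|_\infty\le C\|y\|_1$.*

*Proof.* Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_p$ denote covariance and standard deviation under the density $p/\int p$. Under this density, $\pi_j$ is conditional expectation given $x_j$.

A variance is a minimal mean square distance from the constants. Since $p\asymp1$, it is comparable to the variance under the uniform law, for which the coordinates are independent. Hence every tuple $v$ satisfies

$$\sum_j|v_j|_p\le C|v_+|_p .\tag{4.10}$$

Put $v=Ts$, $u_0=s_+$ and $u_j=(A_j\cdots A_1s)_+$. Up to a constant, $u_j=u_{j-1}-\pi_ju_{j-1}$. Thus $u_j$ is uncorrelated with every function of $x_j$, and

$$Q:=\sum_j|u_j-u_{j-1}|_p^2=|u_0|_p^2-|u_d|_p^2 .$$

The same orthogonality and (4.10) give

$$|u_d|_p^2=\sum_j\langle u_d-u_j,v_j\rangle\le\sqrt{dQ}\,\sum_j|v_j|_p\le C\sqrt Q\,|u_d|_p .$$

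So $|u_d|_p\le\lambda_0|u_0|_p$, with $\lambda_0^2=C^2/(1+C^2)<1$.

The map $\mathcal C_j$ annihilates constants and is bounded in $L_1$. By (4.10), a centered tuple $v$ therefore satisfies $\|v\|_1\le C|v_+|_p$. With (4.9), this gives $\|T^l\|\le C\lambda_0^l$ in the operator norm induced by $\|\cdot\|_\infty$.

Choose $l_0$ with $\|T^{l_0}\|\le1/4$. Since $\|T_n-T\|=O(h)$ by (4.2), we have $\|T_n^{l_0}\|\le1/2$ for large $n$. This and (4.9) prove (a), with $\lambda=2^{-1/l_0}$.

For (b), carry out the assignments (2.2) in turn for $j=1,\dots,d$. This defines a map $b\mapsto Tb+\tilde y$ with $\|\tilde y\|_\infty\le C\|y\|_\infty$, whose fixed points are exactly the solutions. Hence $By=\sum_{l\ge0}T^l\tilde y$ is the unique solution, and $\|By\|_\infty\le C\|y\|_\infty$. Finally, $By-\mathcal Cy=By'$ with $y_j'=-\pi_j(\mathcal Cy)_{-j}$. Both $\|y'\|_\infty$ and $\|\mathcal Cy-y\|_\infty$ are at most $C\|y\|_1$. ∎

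*The starting values.* Put $\delta=n^{-2/5+\Delta}$. Then $\delta=o(h^{2-\nu})$, and $\delta/h=o(h^{5\nu})$ because $\nu\le1/6$. The first starting component is never used, so set $\hat m_1^{[0]}=\tilde m_1=m_1$. Let $v=\tilde m-m$.

Every point of $I_k$ is within $Ch$ of an interval of length $h$ on which $v_k=O_P(\delta)$, by (A5) and (A6). That interval contains a point where $v_k'=O_P(\delta/h)$. Over a distance $Ch$, the derivative $v_k'$ changes by at most $C(n^\xi h^\rho+h)=O(h^{6\nu})$. This bounds $v_k'$ on all of $I_k$, and hence bounds $v_k$ on the two boundary strips of length $O(h)$:

$$\operatorname{Lip}(v_k)=o_P(h^{5\nu}),\qquad\|v\|_\infty=o_P(h),\qquad\|v\|_1=O_P(\delta).\tag{4.11}$$

*A comparison sequence.* Let $b=Br$, so that $\|b\|_\infty=O(h^2)$. Number the single updates $t=1,\dots,dL$, and let $j=j(t)$ be the component updated at step $t$. Define

$$s^{(0)}=v-\mathcal Ca-b-W,\qquad s^{(t)}=A_{n,j}s^{(t-1)},\qquad g^{(t)}=b+W+s^{(t)} .$$

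Thus $\bar m+g^{(0)}=\tilde m$. By (4.11), (4.5) and Lemma 4.2(a), $\sup_t\|s^{(t)}\|_1=O_P(\delta)$.

A component of $g^{(t)}$ that has not yet been updated equals $-\mathcal C_ka_k+v_k$. For an updated component, (4.1) and (4.5) give, uniformly in $t$,

$$\|g_k^{(t)}-b_k\|_\infty+h\operatorname{Lip}(g_k^{(t)}-b_k)=O_P(\delta).$$

So, with probability tending to one, every $g^{(t)}$ lies in $\mathcal G(\omega)$ for one of the $d+1$ nonrandom tuples

$$\omega=(b_1,\dots,b_k,-\mathcal C_{k+1}a_{k+1},\dots,-\mathcal C_da_d),\qquad0\le k\le d .$$

Proposition 2.1 therefore applies to all steps on a single event. Moreover, $\mathcal C_j\bar m_j=\bar m_j$ and $b_j=\mathcal C_j(r_j-\pi_jb_{-j})$, so

$$\mathcal C_j\Lambda_jg^{(t-1)}-\bar m_j-g_j^{(t)}=-\int W_jw_j-\mathcal C_j\big\{\pi_{n,j}W_{-j}+(\pi_{n,j}-\pi_j)b_{-j}\big\}.\tag{4.12}$$

The right side depends on $t$ only through $j$. By (4.2) and (4.6), its supremum norm is at most $\eta$ with probability tending to one.

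*The induction.* Let $\hat m^{(t)}$ be the estimate after step $t$, and put $\mathcal E_t=\|\hat m^{(t)}-\bar m-g^{(t)}\|_\infty$. By (A6), $\mathcal E_0=O_P(n^{-2/5-\Delta_2})$. We work on the events above, intersected with the event that $\|\Lambda_jg^{(t-1)}-m_j\|_\infty+2d\eta\le c_\Theta/2$ for all $t$. This event also has probability tending to one.

Suppose that $\mathcal E_{t-1}\le c_\Theta/2$. Using $\hat m_0$ in place of $m_0$ shifts the minimizers over $\mathbb R$ by a constant of size at most $c_\Theta$. By Proposition 2.1 they all lie in $\Theta$, so the restriction to $\Theta$ has no effect. Centering removes the shift and at most doubles a supremum norm. The proposition and (4.12) thus give

$$\mathcal E_t\le\mathcal E_{t-1}+2(\mathcal E_{t-1}+2d\eta)+\eta .$$

Hence $\mathcal E_t\le3^t(\mathcal E_0+3d\eta)$ as long as the earlier errors are at most $c_\Theta/2$. By the upper bound in (2.3), this bound is $o_P(h^2)$ at $t=dL$. So the induction reaches the last step with probability tending to one, and $\mathcal E_{dL}=o_P(h^2)$.

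If $d=2$, the errors grow only linearly. Let $\mathcal E_t'$ be the supremum distance of $\hat m_j^{(t)}-\bar m_j-g_j^{(t)}$ from the constants, where $j=j(t)$ and $j(0)=2$. Each update has a single input, and adding a constant to it only shifts the minimizers over $\mathbb R$. The proposition and (4.12) therefore give $\mathcal E_t'\le\mathcal E_{t-1}'+5\eta$, and they bound the supremum norm of the new error by $2\mathcal E_{t-1}'+9\eta$. Thus $\mathcal E_t\le C(\mathcal E_0+t\eta)$, and $\mathcal E_{dL}=o_P(h^2)$ for every $C_{\rm iter}$.

*Conclusion.* By Lemma 4.2(a) and the lower bound in (2.3), $\|s^{(dL)}\|_\infty=O_P(\lambda^L\delta)=o_P(h^2)$. Therefore

$$\|\hat m^{[L]}-m-\mathcal Ca-b-W\|_\infty=o_P(h^2).$$

By (3.1), $\mathcal Ca+b-\beta=By$ with $y_j=r_j-R_j+q_j+\pi_ja_+-c$. Lemma 4.1 shows that $y_j=o(h^2)$ on $I_j^\circ$ and that $\|y\|_1=o(h^2)$. Lemma 4.2(b) now gives (2.4).

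Finally, a fixed interior point $x$ lies in $I_j^\circ$ for large $n$. The variable $\sqrt{nh_j}\,W_j(x)$ is a sum of independent centered terms, each bounded by $C(nh)^{-1/2}$. Its variance is

$$\frac{\alpha(1-\alpha)\,h_jE[K_j(x,X_j)^2]}{p_{n,j}(x)^2}\ \longrightarrow\ \frac{\alpha(1-\alpha)f_{X_j}(x)}{p_j(x)^2}\int K^2 .$$

Lindeberg's central limit theorem completes the proof. ∎
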